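\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\RR{\mathbb R}
\def\HH{\mathbb H}\def\KK{\mathbb K}\def\Sp{\mathbb S}\def\ii{\mathrm i}
\let\phi=\varphi \let\eps=\varepsilon \let\om=\omega

\title[The SRBM in an orthant: solvable models]{Which reflected Brownian motions are solvable?\\ A differential classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary distribution of semimartingale reflected Brownian motion in an orthant of dimension $d\ge3$, and ask when its Laplace transform is differentially algebraic. We answer for almost every covariance matrix with any prescribed pattern of zeros, including the identity. The drift and the reflection matrix are arbitrary, except that no codimension-two face may have a negative integer as its parameter $\alpha$. The transform is differentially algebraic if and only if the model is a skew-symmetric system feeding planar systems whose own transforms are differentially algebraic. The stationary law is then a product of exponential and planar laws. In particular, an irreducible network either has a product form or has a differentially transcendental transform. The latter also holds for three or more Brownian queues in tandem, and for four or more rank-based particles, with almost any variances.

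The proof rescales the stationary law near a codimension-three face. The limit solves a three-term functional equation on a sphere. We continue its solution along billiard trajectories and apply Galoisian criteria to the singularities.
\end{abstract}

\maketitle

\section{Introduction}

We consider a semimartingale reflected Brownian motion (SRBM) in $\RR_+^d$, with covariance $\Sigma$, drift $\mu$ and reflection matrix $R$. It describes queueing networks in heavy traffic, as well as the gaps between ranked Brownian particles. Near the intersection of faces $i$ and $j$, it looks like a reflected Brownian motion in a wedge, of opening $\beta_{ij}$ and reflection angles $\delta_{ij},\delta_{ji}$. The classical parameter of this wedge is
\begin{equation}\label{alpha}
\alpha_{ij}=\frac{\delta_{ij}+\delta_{ji}-\pi}{\beta_{ij}}<1 .
\end{equation}
Harrison and Williams~\cite{HW} proved that the stationary law is a product of exponentials exactly when all $\alpha_{ij}$ vanish. This is the \emph{skew symmetry} condition. The search for other explicit cases has gone on ever since.

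\subsubsection*{Nature of the Laplace transform}
The word ``explicit'' can be made precise by locating the Laplace transform $\phi$ of the stationary law in the hierarchy
\begin{equation}\label{hier}
\text{rational}\subset\text{algebraic}\subset\text{D-finite}\subset\text{D-algebraic}.
\end{equation}
A function is D-algebraic if it solves a polynomial differential equation in each variable, and D-finite if these equations can be taken linear. A function outside~\eqref{hier} is D-transcendental.

In dimension two, Dieker and Moriarty~\cite{DM} found sums of exponentials when $\alpha_{12}$ is a negative integer, and Franceschi and Raschel~\cite{FR} gave a general integral formula. Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel~\cite{BEFHR} then determined the place of $\phi$ in~\eqref{hier} for all models with negative drift. See~\cite{Fr} for a survey.

Much less is known when $d\ge3$. Dai, Miyazawa and Wu~\cite{DMW} gave conditions under which a skew-symmetric block splits off, and FitzGerald and Warren~\cite{FW} solved a particular system with a wall. The planar method eliminates one of two unknown boundary transforms on a curve. It breaks down with $d$ unknowns on a quadric, and we know of no published classification of the type of~\cite{BEFHR} in higher dimension.

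\subsubsection*{Main results}
We obtain such a classification in every dimension, for \emph{generic} $\Sigma$. This is an explicit condition, which holds for almost all matrices with a given pattern of zeros. Provided no $\alpha_{ij}$ is a negative integer, every D-algebraic model is assembled from the solutions of~\cite{HW} and from planar ones, by the construction of~\cite{DMW}. Table~\ref{tab} gives a summary, and Theorem~\ref{main} the precise statement. A second theorem gives a transcendence criterion valid for every $\Sigma$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{8.2cm}|}\hline
Additional assumption & Models with a D-algebraic transform\\\hline
none & a skew-symmetric system feeding D-algebraic planar systems\\\hline
$\Sigma$ has no zero entry & the same, with at most one planar system\\\hline
$\Sigma$ is diagonal & the same, all systems being independent processes\\\hline
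$R$ is irreducible & skew-symmetric models only\\\hline
\end{tabular}
\medskip
\caption{The case where $d\ge3$, $\Sigma$ is generic and no $\alpha_{ij}$ is a negative integer.}\label{tab}
\end{table}

We do not classify the models with a non-generic covariance or with a negative integer $\alpha_{ij}$. Other solvable models exist there: that of~\cite{FW} violates both of our assumptions and has a rational transform.

\subsubsection*{Tools}
D-algebraicity survives scaling limits. We show that near a codimension-three face the stationary law has a homogeneous limit, which depends neither on the drift nor on the other coordinates. This step is close in spirit to the ergodic theorems for killed chains in~\cite{KW,CK}.

By homogeneity the kernel becomes a Riemann sphere, on which the octant appears as a triangle. Spherical triangles and their reflection groups were used for lattice walks in~\cite{BPRT,GHR}, and a similar complex geometry occurs in diffraction theory~\cite{SKA}. We continue the boundary transforms by unfolding billiard trajectories. We then show that a singularity which is alone in its orbit obstructs D-algebraicity. This idea comes from quadrant walks~\cite{KR,DHRS}, where the singularities are poles; here they are branch points. A separate monodromy argument handles diagonal covariances.

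\subsubsection*{Outline of the paper}
Section~\ref{s:pre} states the results. Section~\ref{s:ker} introduces the homogeneous problem, and Section~\ref{s:cont} continues its solution. Section~\ref{s:reg} analyses the cases where the monodromy is small. Section~\ref{s:DT} shows that D-algebraicity forces one of these cases. Section~\ref{s:end} concludes. The scaling limit is constructed in Appendix~\ref{app}.

\section{Preliminaries and main results}\label{s:pre}

\subsection{SRBM in an orthant}
Let $\Sigma=(\rho_{ij})$ be positive definite. Let $R=(r_{ij})$ be completely-$\mathcal S$, that is, each principal submatrix sends some positive vector to a positive vector. The SRBM is
\[
Z_t=Z_0+B_t+\mu t+RL_t\in\RR_+^d,
\]
where $B$ is a Brownian motion of covariance $\Sigma$, and $L^i$ is continuous, non-decreasing, and grows only when $Z^i=0$. We use three classical facts.
\begin{itemize}
\item[(P1)] The pair $(Z,L)$ exists and is unique in law. Its law depends continuously on $Z_0$, and $Z$ is strong Markov~\cite{TW}.
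\item[(P2)] On any time interval, the oscillations of $Z$ and $L$ are at most a constant times that of $B_t+\mu t$~\cite{BK,DW}.
\item[(P3)] $Z$ spends zero time on the boundary, and $dL^i$ does not charge $\{Z^j=0\}$ for $j\ne i$~\cite{RW,TW}.
\end{itemize}
After rescaling the coordinates and the local times, we assume $\rho_{ii}=r_{ii}=1$. The angles in~\eqref{alpha} lie in $(0,\pi)$ and are given by
\[
\cos\beta_{ij}=-\rho_{ij},\qquad \cot\delta_{ij}=\frac{r_{ij}-\rho_{ij}}{\sin\beta_{ij}} .
\]
Thus $-\pi/\beta_{ij}<\alpha_{ij}<1$, and $\alpha_{ij}=0$ if and only if $r_{ij}+r_{ji}=2\rho_{ij}$. When $\rho_{ij}=0$, we have $\alpha_{ij}=-1$ if and only if $r_{ij}r_{ji}=1$.

\subsection{Invariant measures and Laplace transforms}
We assume throughout that $d\ge3$ and that a stationary law $\Pi$ exists. It is then unique, $R$ is invertible and $R^{-1}\mu<0$ (see~\cite{DMW}). In the open orthant $\Pi$ solves an elliptic equation, so it has a positive density. Let $\nu_i=\mathbb E_\Pi\int_0^1\mathbf 1_{Z_t\in\cdot}\,dL^i_t$, and set
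\[
\phi(\theta)=\int e^{-\theta\cdot z}\,\Pi(dz),\qquad \phi_i(\theta)=\int e^{-\theta\cdot z}\,\nu_i(dz)\qquad(\Re\theta_j>0).
\]
It\^o's formula gives
\begin{equation}\label{bar}
\Bigl(\tfrac12\theta\cdot\Sigma\theta-\mu\cdot\theta\Bigr)\phi=\sum_{i}\Bigl(\sum_j r_{ji}\theta_j\Bigr)\phi_i .
\end{equation}

\subsection{Main results}
\begin{defn}
A pair $\{i,j\}$ is \emph{terminal} if, for every $k\notin\{i,j\}$,
\[
r_{ki}=r_{kj}=0,\qquad r_{ik}=2\rho_{ik},\qquad r_{jk}=2\rho_{jk}.
\]
\end{defn}
In other words, the pair does not act on the other coordinates, and $\alpha_{ik}=\alpha_{jk}=0$ for all such $k$.

\begin{defn}
The matrix $\Sigma$ is \emph{generic} if the following hold for all distinct $i,j,k$.
\begin{itemize}
\item[(G1)] The non-zero numbers among $\rho_{ij},\rho_{ik},\rho_{jk}$ are algebraically independent over $\Q$.
\item[(G2)] The corresponding numbers $\pi/\beta$, together with $1$, are linearly independent over $\Q$.
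\item[(G3)] If $\rho_{ij}\rho_{ik}\rho_{jk}\neq0$ and $\psi=\arg(-\rho_{ik}-\rho_{jk}e^{\ii\beta_{ij}})\in(-\pi,\pi)$, then $e^{2\ii\pi\psi/\beta_{ij}}$ is transcendental over $\Q(\rho_{ij},\rho_{ik},\rho_{jk})$.
\end{itemize}
\end{defn}
The identity is generic. Within each pattern of zeros, these conditions remove the zero sets of countably many non-zero analytic functions, hence a null set. For (G3), note that $e^{2\ii\psi}$ is a M\"obius function of $\rho_{jk}$, whose irrational powers are not algebraic functions.

\begin{thm}\label{main}
Assume that $\Sigma$ is generic and that no $\alpha_{ij}$ is a negative integer. Let $\mathcal P$ be the set of pairs $\{i,j\}$ such that $\alpha_{ij}\ne0$.
\begin{enumerate}
\item If some pair of $\mathcal P$ is not terminal, then $\phi$ is D-transcendental.
\item Otherwise the pairs of $\mathcal P$ are disjoint. Let $K$ be the set of remaining indices, and $\eta=-2R_K^{-1}\mu_K$. Then
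\begin{equation}\label{product}
\phi(\theta)=\prod_{k\in K}\frac{\eta_k}{\eta_k+\theta_k}\ \prod_{p\in\mathcal P}\phi^{p}(\theta_p),
\end{equation}
where $\phi^p$ is the stationary transform of the planar SRBM with covariance $\Sigma_p$, reflection matrix $R_p$ and drift $\tilde\mu_i=\mu_i+\sum_{k\in K}\rho_{ik}\eta_k$, $i\in p$. Hence $\phi$ belongs to a class of~\eqref{hier} if and only if every $\phi^p$ does.
\end{enumerate}
\end{thm}
Subscripts $K$ and $p$ denote principal submatrices and subvectors. When $\tilde\mu_p<0$, the class of $\phi^p$ is given by the angle conditions of~\cite[Table~1]{BEFHR}. An irreducible $R$ has no terminal pair, so in that case $\phi$ is D-algebraic only under skew symmetry.

\begin{thm}\label{second}
Let $\Sigma$ be arbitrary, and assume that $r_{kl}r_{lk}\ne1$ whenever $\rho_{kl}=0$. If some non-terminal pair satisfies $\beta_{ij}/\pi\notin\Q$ and $2\alpha_{ij}\notin\Z+\frac{\pi}{\beta_{ij}}\Z$, then $\phi$ is D-transcendental.
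\end{thm}

Two standard models are built from variances $\sigma_0^2,\dots,\sigma_d^2$. Before normalization, their covariance is tridiagonal, with entries $\sigma_{i-1}^2+\sigma_i^2$ at $(i,i)$ and $-\sigma_i^2$ at $(i,i+1)$. For $d$ queues in tandem, the non-zero off-diagonal entries of $R$ are $r_{i+1,i}=-1$. For the gaps of $d+1$ rank-based particles, they are $r_{i\pm1,i}=-1/2$.

\begin{cor}\label{cor}
In both models, for $d\ge3$ and almost all variances, $\phi$ is D-transcendental for every stable drift.
\end{cor}

\section{The kernel at infinity}\label{s:ker}

\subsection{A homogeneous equation}
Fix three indices, named $1,2,3$. For $\theta\in\C^3$ let
\[
Q(\theta)=\sum_{i,j\le3}\rho_{ij}\theta_i\theta_j,\qquad\gamma_i(\theta)=\sum_{j\le3}r_{ji}\theta_j .
\]
The next proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{blow}
There exist $a\in\RR$ and non-zero positive measures on the open octant and on its three open faces, with the following properties. Their Laplace transforms $f_0(\theta)$, $f_1(\theta_2,\theta_3)$, $f_2(\theta_1,\theta_3)$, $f_3(\theta_1,\theta_2)$ converge for $\Re\theta_j>0$, the last three are homogeneous of degree $a$, and
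\begin{equation}\label{hom}
\tfrac12Qf_0=\gamma_1f_1+\gamma_2f_2+\gamma_3f_3 .
\end{equation}
If $\phi$ is D-algebraic, then so are the functions $F_i(t)=f_i(t,1)$, $i=1,2,3$.
\end{prop}

Until Section~\ref{s:end} we study~\eqref{hom}, assuming that $r_{ij}r_{ji}\ne1$ whenever $\rho_{ij}=0$. We write $\alpha,\beta,\delta,\eps$ for $\alpha_{12},\beta_{12},\delta_{12},\delta_{21}$. Our aim is to prove, when $\alpha\notin\Z$ and the $F_i$ are D-algebraic, that
\begin{equation}\label{T}
r_{31}=r_{32}=0,\qquad r_{13}=2\rho_{13},\qquad r_{23}=2\rho_{23}.
\end{equation}

Each variable will carry a real argument. By homogeneity, $f_i$ is holomorphic when the arguments of its two variables differ by less than $\pi$. Adding $2\pi$ to both multiplies $f_i$ by
\[
c=e^{2\ii\pi a}.
\]
When $Q(\theta)=0$ and the three arguments lie in an open interval of length $\pi$, we have
\begin{equation}\label{three}
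\gamma_1f_1+\gamma_2f_2+\gamma_3f_3=0 .
\end{equation}

\subsection{A spherical triangle}
Take vectors $n_i\in\RR^3$ with $n_i\cdot n_j=\rho_{ij}$, and let $(e_i)$ be the dual basis. Identify $\theta$ with $\sum\theta_in_i$. Then
\[
Q=\theta\cdot\theta,\qquad\theta_i=e_i\cdot\theta,\qquad\gamma_i=r_i\cdot\theta,\quad\text{where } r_i=\sum_jr_{ji}e_j .
\]
Let $s_i$ be the orthogonal reflection in $n_i^\perp$. It changes only the coordinate $\theta_i$, so it fixes $f_i$.

Send a non-zero $\theta$ with $Q(\theta)=0$ to the unit vector $z$ along $\Re\theta\times\Im\theta$. This identifies the projective conic $Q=0$ with the sphere $\Sp$, and we say that $\theta$ lies \emph{over} $z$. The point $s_i\theta$ lies over $-s_iz$, and $\bar\theta$ over $-z$. We also write $\pm x$ for the points of $\Sp$ on the line of a real vector $x$; they are the zeros of $x\cdot\theta$.

Let $T\subset\Sp$ be the open triangle with vertices $e_1,e_2,e_3$, and $T_i\subset n_i^\perp$ its open sides. The map $x\mapsto x\cdot\theta$ is the projection on $z^\perp$, followed by a similarity onto $\C$. So, for $\{i,j,k\}=\{1,2,3\}$, the ratio $\theta_j/\theta_k$ is negative exactly over $\pm T_i$, and $f_i$ is holomorphic away from $\pm\overline{T_i}$. Likewise, $0$ is interior to the convex hull of $\theta_1,\theta_2,\theta_3$ exactly over $\pm T$, and~\eqref{three} holds outside $\pm\overline T$.

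The angle of $T$ at $e_k$ is $\beta_{ij}$. We call this vertex \emph{irrational} if $\beta_{ij}/\pi\notin\Q$, \emph{right} if $\rho_{ij}=0$, and \emph{flat} if $\rho_{ij}=r_{ij}=r_{ji}=0$. For generic $\Sigma$, each vertex is irrational or right. If $e_1$ and $e_2$ are flat, then~\eqref{T} holds.

\subsection{The group of the model}
Let $W$ be the abstract group generated by involutions $s_1,s_2,s_3$, subject only to $s_is_j=s_js_i$ when $\rho_{ij}=0$. A word is reduced if and only if any two occurrences of a letter are separated by a letter that does not commute with it. Let $W_k$ be the subgroup of elements whose reduced words avoid $s_k$.

\begin{lem}\label{stab}
If $\Sigma$ is generic, the stabilizer of the vector $e_k$ in $W$ is $W_k$.
\end{lem}
\begin{proof}
In the basis $(e_i)$, the relation $ge_k=e_k$ is polynomial in the $\rho_{ij}$, with integer coefficients. By (G1), it persists when all non-zero off-diagonal $\rho_{ij}$ are replaced by $-1$. We then have the dual of the geometric representation of $W$, for which the statement is Tits' theorem~\cite[\S5.13]{Hu}.
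\end{proof}

The \emph{meridian of longitude} $x\in\RR\setminus\beta\Z$ is the half great circle from $e_3$ to $-e_3$ making angle $x$ with $T_1$, counted towards $T$. We attach to it a sequence of \emph{tiles} $gT$, with $g\in W$. The first one, $g_0T$, is obtained by reflecting $T$ repeatedly around $e_3$ until the angle $x$ is reached. After that, we reflect the current tile in each side that the meridian crosses. This is the unfolding of a billiard trajectory. Crossings cannot accumulate, since an arc crosses boundedly many consecutive sides around one vertex.

\begin{lem}\label{bill}
Let $\Sigma$ be generic and $e_3$ irrational. For $j\in\Z\setminus\{0\}$, the open meridian of longitude $2\pi j$ meets no vertex of its tiles.
\end{lem}
\begin{proof}
If $\rho_{13}=\rho_{23}=0$, the meridian crosses one side, on the equator, and then reaches $-e_3$. Assume that this is not the case.

Suppose that the meridian meets a vertex after crossing sides of types $i_1=3,i_2,\dots,i_m=k$. Put $w=s_{i_1}\cdots s_{i_m}$. An arc shorter than $\pi$ cannot meet again a plane through the origin that it has crossed. Hence $w$ is reduced, and the vertex is $g_0we_k$. For the same reason $w\ne s_3s_i$ when $\rho_{i3}=0$, since this vertex would lie on the first plane crossed.

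The meridian lies in $n_1^\perp$, so $w^{-1}uw$ fixes $e_k$, where $u=g_0^{-1}s_1g_0$. As $n_1^\perp$ meets the interior of $g_0T$, the word $u$ is an alternating palindrome in $s_1,s_2$ of length at least $3$. Then $w^{-1}uw$ is reduced, except when $\rho_{i3}=0$, $u=s_iu's_i$ and $w=s_3s_iw'$. In that case it equals the reduced word $w'^{-1}s_3u's_3w'$, where $w'$ is not empty. In both cases the reduced word contains $s_k$, which contradicts Lemma~\ref{stab}.
\end{proof}

\section{Analytic continuation}\label{s:cont}

\subsection{Across a side}\label{ss:side}
Near $\pm T_i$, the two functions $f_j$ with $j\neq i$ are holomorphic, and $\gamma_i\neq0$ because $r_i\cdot n_i=1$. So~\eqref{three} continues $F_i$ holomorphically to a neighbourhood of $\{|\arg t|\le\pi\}$ in the Riemann surface of the logarithm.

Over $T$ or $-T$, fix $k$ and name the other indices so that $\arg\theta_k<\arg\theta_j<\arg\theta_i<\arg\theta_k+2\pi$. The three gaps are less than $\pi$. Listing the variables of each $f$ in any order, define
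\[
\Psi_k=\gamma_if_i(\theta_k,\theta_j)+\gamma_kf_k(\theta_j,\theta_i)+\gamma_jf_j(\theta_i,\theta_ke^{2\ii\pi}).
\]
The choice of $\arg\theta_k$ changes $\Psi_k$ by a power of $c$. Starting from $\theta_j$ instead gives
\begin{equation}\label{switch}
\Psi_j=\Psi_k+(c-1)\gamma_if_i .
\end{equation}
Now let $i$ be either index different from $k$, and $j$ the third index. Near $\pm T_i$, Equation~\eqref{three} applies to two of the three terms of $\Psi_k$, and gives
\begin{equation}\label{jump}
\Psi_k=\pm\gamma_i\bigl(f_i(\theta_j,\theta_k)-f_i(\theta_j,\theta_ke^{2\ii\pi})\bigr),
\end{equation}
with opposite signs over $T$ and $-T$. The bracket is invariant under $s_i$. We obtain a reflection principle:
\begin{equation}\label{refl}
\text{for $i\ne k$, the function $\Psi_k/\gamma_i$ extends across $\pm T_i$ as $-(\Psi_k/\gamma_i)\circ s_i$.}
\end{equation}

\subsection{Around a vertex}
Normalize $\theta_3=1$. The conic minus $\pm e_3$ has the parametrization
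\[
\theta_2(\om)=p_2+\ii q\sin\om,\qquad\theta_1(\om)=p_1+\ii q\sin(\om-\beta),
\]
with $p_1,p_2$ real and $q>0$. For a suitable orientation of $\RR^3$, the line $\Re\om=x$ lies over the meridian of longitude $x$, and $\Im\om=+\infty$ corresponds to $e_3$. The maps $s_1$ and $s_2$ send $\om$ to $\pi-\om$ and $\pi+2\beta-\om$.

On a half-plane $\HH=\{\Im\om>v_0\}$, with $v_0$ large, take $\arg\theta_2$ close to $\pi-\Re\om$ and $\arg\theta_1$ close to $\pi+\beta-\Re\om$. Let $G_1(\om)=F_1(\theta_2(\om))$ for $0<\Re\om<2\pi$, and $G_2(\om)=F_2(\theta_1(\om))$ for $\beta<\Re\om<\beta+2\pi$. Write $\tilde\gamma_i=\gamma_i\circ s_1$. Equation~\eqref{three}, at $\theta$ and at $s_1\theta$, reads
\begin{equation}\label{two}
\begin{aligned}
\gamma_1G_1(\om)+\gamma_2G_2(\om)&=-\gamma_3f_3(\theta_1(\om),\theta_2(\om)),\\
\tilde\gamma_1G_1(\om)+\tilde\gamma_2G_2(\om+2\beta)&=-\tilde\gamma_3f_3(\theta_1(\om+2\beta),\theta_2(\om)).
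\end{aligned}
\end{equation}
These hold for $\beta<\Re\om<2\pi$ and $0<\Re\om<2\pi-\beta$ respectively. The right-hand sides are holomorphic on $\HH$, and the coefficients on the left do not vanish there. Using the two equations in turn, we continue $G_1$ and $G_2$ holomorphically to $\HH$. Since $F_i$ is bounded at infinity in closed subsectors of $|\arg t|<\pi$, the $G_i$ grow at most polynomially in $|\theta_2|$ on each vertical strip.

Let $S$ be the shift $\om\mapsto\om+2\pi$, that is, the monodromy $t\mapsto te^{-2\ii\pi}$. The operator $1-cS$ kills the right-hand sides of~\eqref{two}. So the functions $J_i=(1-cS)G_i$ satisfy
\begin{equation}\label{diff}
\Psi:=\gamma_1J_1=-\gamma_2J_2,\qquad J_2(\om+2\beta)=E(\om)J_2(\om),\quad E=\frac{\gamma_2\tilde\gamma_1}{\gamma_1\tilde\gamma_2}.
\end{equation}
By~\eqref{jump}, $\Psi$ is the continuation of $\Psi_3$ from $T$.

\begin{defn}
The vertex $e_3$ is \emph{silent} if $\Psi=0$, \emph{regular} if $S\Psi=\Psi$, and \emph{finite} if $\Psi$ is killed by a non-zero polynomial of $\C[S]$.
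\end{defn}
Each property implies the next. Each can be read from either $F_1$ or $F_2$, so the definitions extend to the other vertices by permuting indices. In particular, $F_1$ continues around $t=0$, which corresponds to $e_2$, with polynomial growth. Since $f_1(1,1/t)=t^{-a}F_1(t)$, we have the following dictionary near $t=0$: the vertex $e_2$ is silent if $(1-S)F_1=0$, regular if $(1-S)(1-cS)F_1=0$, and finite if $F_1$ is killed by a non-zero polynomial in $S$.

\begin{lem}\label{right}
Let $e_3$ be right. Then $S\Psi=N\Psi$, where $N$ is a rational function on the conic such that $N\circ s_1=N\circ s_2=1/N$. If $e_3$ is flat then $N=1$, and otherwise $N$ is not constant. Consequently, a right vertex that is finite and not silent is flat.
\end{lem}
\begin{proof}
Iterating~\eqref{diff} gives the first claim, with
\[
N=\frac{\gamma_2(\theta)\,\gamma_2(s_1s_2\theta)\,\gamma_1(s_1\theta)\,\gamma_1(s_2\theta)}{\gamma_1(\theta)\,\gamma_1(s_1s_2\theta)\,\gamma_2(s_1\theta)\,\gamma_2(s_2\theta)} .
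\]
This is $1$ in the flat case. Suppose that $r_{21}\neq0$, say. In the orthonormal basis $(n_1,n_2)$ of $e_3^\perp$, the vectors $r_1,r_2$ project to $(1,r_{21})$ and $(r_{12},1)$. As $r_{12}r_{21}\ne1$, the vector $r_1$ is parallel to none of $r_2,s_1s_2r_2,s_1r_1,s_2r_1$. So $N$ has a pole at $r_1$.
\end{proof}

\subsection{Along a meridian}
\begin{lem}\label{merid}
Let $\Sigma$ be generic and $e_3$ irrational. For $j\in\Z\setminus\{0\}$, the function $\Psi$ continues meromorphically along the whole line $\Re\om=2\pi j$.
\end{lem}
\begin{proof}
By Lemma~\ref{bill}, the meridian leaves each tile through an open side. We claim that over the current tile $gT$, the continuation is a rational multiple of some $\Psi_k\circ g^{-1}$, plus a function that is meromorphic along the rest of the meridian. In the first tile this holds with $k=3$, by~\eqref{refl}.

If the exit side contains $ge_k$, then~\eqref{refl} carries the claim to the next tile. Otherwise, let $gT_l$ be the entry side, which has $ge_k$ as an endpoint. In the first tile, take either side through $e_3$. Use~\eqref{switch} to replace $\Psi_k$ by the function attached to the other endpoint, which lies on the exit side. This adds a rational multiple of $f_l\circ g^{-1}$. That term is meromorphic along the rest of the meridian, which does not meet the plane of $gT_l$ again.
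\end{proof}

\section{Silent and regular vertices}\label{s:reg}

This section does not use D-algebraicity. Suppose first that $e_3$ is silent. For $i=1,2$, the function $t^{-a}F_i(t)$ is then single-valued on $\C^*$, with polynomial growth at both ends. It tends to $0$ as $t\to0^+$, because $f_i$ is the transform of a measure on an open face. Hence
\begin{equation}\label{poly}
\text{if $e_3$ is silent, then $t^{-a}F_i(t)$ is a non-zero polynomial vanishing at $0$.}
\end{equation}

\subsection{Exponents at a regular vertex}
\begin{lem}\label{expo}
Let $e_3$ be regular.
\begin{enumerate}
\item If $a\notin\Z$, then $F_i=t^aA_i+B_i$ near infinity for $i=1,2$, where $A_i$ and $B_i=J_i/(1-c)$ are meromorphic at infinity. If some $A_i$ has a pole there, then $a\in\alpha+\Z+\frac\pi\beta\Z$. If $e_3$ is not silent, then $B_1$ has exact order $t^{-n}$, with $1-n\in\alpha+\frac\pi\beta\Z$.
\item If $\alpha\notin\Z$, then $a\in\alpha+\Z$, both $A_i$ have a pole, and $n\ge2$ when $e_3$ is not silent.
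\end{enumerate}
\end{lem}
\begin{proof}
At $\theta^\pm=(e^{\pm\ii\beta/2},e^{\mp\ii\beta/2},0)$, which lie over $\pm e_3$, we have
\begin{equation}\label{gam}
\gamma_1=\theta_2\frac{\sin\beta}{\sin\eps}e^{\pm\ii\eps},\qquad\gamma_2=\theta_1\frac{\sin\beta}{\sin\delta}e^{\mp\ii\delta}.
\end{equation}
So $C_1\gamma_1\theta_2^b+C_2\gamma_2\theta_1^b$ vanishes at $\theta^\pm$ if and only if
\begin{equation}\label{ind}
C_1\sin\delta\;e^{\pm\ii\beta(\alpha-b-1)}=C_2\sin\eps .
\end{equation}

Since $(1-S)(1-cS)F_i=0$, the expansion in (1) holds when $a\notin\Z$. When $a\in\Z$, we have instead $F_i=A_i+B_i\log t$. Let $a\notin\Z$, and separate in~\eqref{two} the exponents in $\Z$ from those in $a+\Z$. The right-hand sides only contain the exponents $a+1,a,a-1,\dots$. So the leading terms $(C_1t^b,C_2t^b)$ of $(B_1,B_2)$ satisfy~\eqref{ind} with both signs. The same holds for $(t^aA_1,t^aA_2)$ if there is a pole. In each case $C_1C_2\ne0$ and $b+1\in\alpha+\frac\pi\beta\Z$. This proves (1).

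For (2) we use positivity. Call the terms $t^a,t^{a-1},\dots$ trivial; in $f_1$ and $f_2$ they are polynomial in $\theta_3$. By~\eqref{poly}, non-trivial terms occur in $F_1,F_2$. Let $b$ be their largest exponent, and take a positive integer $M>a-b$. As $t\to+\infty$,
\[
(-\partial_3)^Mf_i(t,1)=(C_i+o(1))\,t^b(\log t)^\epsilon\qquad(i=1,2),
\]
with $\epsilon\in\{0,1\}$ and $(C_1,C_2)\ne(0,0)$. The left-hand side is positive and decreasing, so $C_i\ge0$ and $b\le0$.

At $(t\theta_1,t\theta_2,1)$, with $\theta_1,\theta_2>0$, we have $\partial_3^l(\gamma_i/Q)=O(t^{-1-l})$ and $\partial_3^lf_i=O(t^b\log t+t^{a-l})$. By~\eqref{hom} and Leibniz' rule,
\[
\frac{(-\partial_3)^Mf_0(t\theta_1,t\theta_2,1)}{t^{b-1}(\log t)^\epsilon}\longrightarrow g=\frac{2(C_1\gamma_1\theta_2^b+C_2\gamma_2\theta_1^b)}{Q}\bigg|_{\theta_3=0}.
\]
Hence $g$ is the Laplace transform of a positive measure on the quadrant. It has no pole at $\theta^+$, so~\eqref{ind} gives $C_1,C_2>0$ and $b+1\in\alpha+\frac{2\pi}\beta\Z$. This excludes $b=0$, and so $g\ne0$.

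Since $g$ tends to $0$ when either variable tends to infinity, the measure does not charge the axes. The formula for $Qg$ shows that, in the wedge of angle $\beta$, it has a positive harmonic density, homogeneous of degree $-b-1$. This requires $|b+1|\le\pi/\beta$. As $|\alpha|<\pi/\beta$, we conclude that $b=\alpha-1$.

If $\alpha\notin\Z$, the exponent $b$ therefore comes from a pole of both $A_i$. Finally $-n<b$, so (1) gives $1-n\le\alpha-\pi/\beta<0$.
\end{proof}

\begin{cor}\label{loud}
If $\alpha\notin\Z$, neither $e_1$ nor $e_2$ is silent.
\end{cor}
\begin{proof}
If $e_2$ is silent, then $F_1$ is single-valued. So $e_3$ is regular and $F_1$ has only integer exponents at infinity, contradicting Lemma~\ref{expo}(2). The case of $e_1$ is symmetric.
\end{proof}

We shall use the following observation twice. Let $a\notin\Z$, let $t$ be the ratio of the variables of $f_i$, and suppose that $F_i(t)=t^aU+V$, with $U,V$ meromorphic on $\Sp$ minus a finite set. Then
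\begin{equation}\label{split}
U\circ s_i=U\quad\text{and}\quad V\circ s_i=V .
\end{equation}
Indeed, $t^a(U-U\circ s_i)=V\circ s_i-V$, and $t^a$ jumps across $T_i$.

\subsection{A silent vertex}
\begin{prop}\label{silent}
If $\alpha\notin\Z$ and $e_3$ is silent, then~\eqref{T} holds.
\end{prop}
\begin{proof}
By Lemma~\ref{expo}, $a\notin\Z$. By~\eqref{poly}, the vertices $e_1,e_2$ are regular. If both are right, they are flat by Corollary~\ref{loud} and Lemma~\ref{right}, and we are done.

Otherwise the vector
\[
e'=s_3e_3=-(2\rho_{13}e_1+2\rho_{23}e_2+e_3)
\]
is not parallel to $e_3$. We have $f_1=\theta_2^aA_1(\theta_2/\theta_3)$ and $f_2=\theta_1^aA_2(\theta_1/\theta_3)$, with $A_i$ as in~\eqref{poly}. Solve~\eqref{three} for $f_3$. By~\eqref{split}, the function $\gamma_1A_1(\theta_2/\theta_3)/\gamma_3$ is invariant under $s_3$. It has poles of order at least $\deg A_1$ at $\pm e_3$, hence at $\pm e'$. The latter can only come from $\gamma_3$. So $r_3=-e'$ and $\deg A_1=1$. Now $\theta_3\gamma_3$ is invariant under $s_3$, and therefore so is $\gamma_1$. This means that $r_{31}=0$. Symmetrically, $r_{32}=0$.
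\end{proof}

\subsection{Three regular vertices}
\begin{prop}\label{allreg}
Let $\Sigma$ be generic and $\alpha\notin\Z$. If all vertices are regular, then~\eqref{T} holds.
\end{prop}
\begin{proof}
By the above results we may assume that no vertex is silent. Right vertices are then flat, so $e_3$ is irrational. We may assume that $e_1$ and $e_2$ are not both flat, say that $e_1$ is irrational. By Lemma~\ref{expo},
\begin{equation}\label{aform}
a\in\alpha+\Z=m\pi/\beta+\Z\qquad\text{for some integer }m\ne0 .
\end{equation}

\smallskip\noindent{\bf Rational functions.}
The function $\Psi$ is $2\pi$-periodic, is multiplied by a rational function under the shift by $2\beta$, and is meromorphic along one vertical line (Lemma~\ref{merid}). As $2\pi\Z+2\beta\Z$ is dense, $\Psi$ is meromorphic on $\C$. So $\theta_3^{-a}\Psi_3$ is meromorphic over $\Sp\setminus\{-e_3\}$, and the same holds with index $1$. By~\eqref{switch},
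\begin{equation}\label{hh}
\gamma_2f_2=\theta_1^ah_1-\theta_3^ah_3,
\end{equation}
where $h_k$ is a non-zero constant multiple of $\theta_k^{-a}\Psi_k$, homogeneous of degree $1$. By~\eqref{split}, $h_k/\gamma_2$ is invariant under $s_2$, which exchanges the points $\pm e_k$ of the conic. Hence $h_k$ is rational. Combining this invariance with~\eqref{diff} gives
\begin{equation}\label{inv}
(h_k/\gamma_i)\circ s_i=h_k/\gamma_i\qquad(k\in\{1,3\},\ i\ne k).
\end{equation}
We draw three consequences.
\begin{itemize}
\item[(a)] Away from $\pm e_1,\pm e_3$, the functions $h_1,h_3$ have the same poles with the same orders, by~\eqref{hh}.
\item[(b)] If $h_k$ has poles at $\pm x$, and $x$ is not parallel to $s_ir_i$ with $i\neq k$, then it has poles at $\pm s_ix$.
\item[(c)] Apart from $\pm e_k$, the zeros and poles of $h_k$ lie in the $W_k$-orbits of $\pm r_i$, $i\ne k$. Indeed, any other orbit is infinite, and the order of $h_k$ is constant on it.
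\end{itemize}

Apply Lemma~\ref{expo} at $e_1$. It gives $\alpha_{23}\in\Z+\frac{\pi}{\beta_{23}}\Z$. If $h_3$ had a pole at $\pm e_1$, then $a$ would lie in this group too, contradicting~\eqref{aform} and (G2). So it has none, and $\alpha_{23}\in\Z$ by part (2) of the lemma. \emph{In the rest of this proof we use the assumption of Theorem~\ref{main} that no $\alpha_{ij}$ is a negative integer, under which alone the proposition is claimed and applied.} Thus $\alpha_{23}=0$. Likewise $\alpha_{13}=0$, either by symmetry or because $e_2$ is flat.

It remains to show that $r_3$ is parallel to $e'=s_3e_3$. Suppose not. By Lemma~\ref{expo}(2), $h_1$ has poles at $\pm e_3$. By (a) and (b), both $h_1$ and $h_3$ have poles at $\pm e'$.

\smallskip\noindent{\bf First case: $\rho_{13}\ne0$.}
Let $\KK$ be the algebraic closure of $\Q(\rho_{12},\rho_{13},\rho_{23})$. By (c) at the pole $e_3$ of $h_1$, one of $r_{23},r_{32}$ is in $\KK$. Since $\alpha_{23}=0$, both are. Symmetrically $r_{13},r_{31}\in\KK$. By (c) at the pole $e'$ of $h_3$, one of $r_{12},r_{21}$ is in $\KK$. Since $\delta+\eps\in\beta\Z+\pi\Z$, both are. By (c) again, $h_3/h_1$ is a constant multiple of a function defined over $\KK$.

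The poles at $\pm e'$ cancel in~\eqref{hh}, so $(\theta_1/\theta_3)^a=h_3/h_1$ at these two points. There, $\theta_1/\theta_3$ takes conjugate values. Their argument is, up to sign, the angle between the projections of $e_1$ and $e_3$ on $e'^\perp$. Applying $s_3$, this is the angle between the projections of $e_1$ and $e'$ on $e_3^\perp$, namely $\psi=\arg(-\rho_{13}-\rho_{23}e^{\ii\beta})$. Dividing the two identities gives $e^{2\ii a\psi}\in\KK$. By~\eqref{aform}, $e^{2\ii\pi\psi/\beta}\in\KK$, which contradicts (G3).

\smallskip\noindent{\bf Second case: $e_2$ is flat.}
Now $s_1r_1\in n_3^\perp$ and $s_3r_3\in n_1^\perp$. We claim that $s_2r_2$ is parallel to $e'$. Otherwise $s_2s_3e_3$ is a pole. Let $x=ge_3$ be any pole for which $g$ has a reduced word starting with $s_2$ and ending with $s_2s_3$. For $i=1,3$, the word $g^{-1}s_ig$ is reduced, so $x\notin n_1^\perp\cup n_3^\perp$ by Lemma~\ref{stab}. By (a) and (b), the vectors $s_1x,s_3x,s_1s_3x$ are poles. They are not all parallel, so we can apply (b) with $s_2$ to one of them. This gives a pole of the same form with a longer word. By Lemma~\ref{stab} we obtain infinitely many poles, and the claim follows.

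The claim and $\alpha_{23}=0$ give $2\rho_{23}r_{23}=1$, that is, $s_2r_3\in n_3^\perp$. It follows that
\[
\frac{\theta_1\,\gamma_3(\theta)\,\gamma_3(s_2\theta)}{\theta_3\,(e'\cdot\theta)}
\]
satisfies~\eqref{inv} for $k=1$. Its ratio to $h_1$ is invariant under an irrational rotation, hence constant. So, apart from $\pm e_3$, the function $h_3$ has only the simple poles $\pm e'$.

Now $B_1$ is proportional to $h_3/\gamma_1$, which is invariant under $s_1$ and is thus a rational function of $t=\theta_2/\theta_3$. It has no pole at $\pm r_1$. Indeed, $e_3,e'\in n_1^\perp$ and $r_1\notin n_1^\perp$, so such a pole would be simple and, by invariance, would force $r_1$ to be parallel to $n_1$; but at $\pm n_1$ invariant functions have even order. As $t$ takes the same value at $\pm e'$, the non-zero function $B_1$ has at most one pole in $\C$, and it is simple. So $B_1$ cannot be $O(t^{-2})$ at infinity, contradicting Lemma~\ref{expo}(2).
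\end{proof}

\section{Differential transcendence}\label{s:DT}

In this section we assume that $F_1,F_2,F_3$ are D-algebraic.

\subsection{A Galoisian criterion}
We need the difference analogue of Ostrowski's theorem (see~\cite{Ha,DHRS}). We include its short proof, since we make no assumption on the field of constants.

\begin{lem}\label{ostro}
Let $\sigma$ be a real shift, and $\mathcal M\supset\C$ a field of meromorphic functions on $\HH$, stable under $\sigma^{\pm1}$ and derivation. Let $y$ be D-algebraic, with $\sigma y-y=b\in\mathcal M$. Then $\mathcal Lb=\sigma k-k$ for some $k\in\mathcal M$ and some non-zero linear differential operator $\mathcal L$ whose coefficients are $\sigma$-invariant elements of $\mathcal M$.
\end{lem}
\begin{proof}
Take $n$ minimal such that $y,\dots,y^{(n)}$ are algebraically dependent over $\mathcal M$. The ideal of relations is generated by one polynomial $P$, which we normalize so that a coefficient of top degree is $1$. Then $P^\sigma(Y_0+b,\dots,Y_n+b^{(n)})=P$. So the top homogeneous part $P_m$ has invariant coefficients, and $\sum_lb^{(l)}\partial_lP_m=P_{m-1}-P_{m-1}^\sigma$. Extract the coefficient of a monomial that occurs in some $\partial_lP_m$.
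\end{proof}

\subsection{An irrational vertex}
Our first application follows the planar argument of~\cite[\S9]{BEFHR}.

\begin{prop}\label{first}
If $e_3$ is irrational and not silent, then $2\alpha\in\Z+\frac\pi\beta\Z$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{ostro} to $y=J_2'/J_2$, the shift by $2\beta$, and $\mathcal M=\C(e^{\ii\om})$. By~\eqref{diff}, $\mathcal L(E'/E)=\sigma k-k$, and $\mathcal L$ has constant coefficients. Let $l$ be its order. Sum the coefficients of the poles of order $l+1$ over an orbit of $\sigma$ in $\C/2\pi\Z$. This shows that $E$ has as many zeros as poles on each orbit. Hence $E(+\ii\infty)/E(-\ii\infty)\in e^{2\ii\beta\Z}$. By~\eqref{gam}, this ratio is $e^{4\ii(\beta-\delta-\eps)}$.
\end{proof}

The second application uses the monodromy $S$ in place of the rotation.

\begin{prop}\label{key}
Let $\Sigma$ be generic. If a vertex is irrational, the other two are finite. If it is irrational and finite, the other two are regular.
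\end{prop}
\begin{proof}
By symmetry, let $e_3$ be irrational and consider $e_2$. Write $\ell_j$ for the line $\Re\om=2\pi j$. The line $\ell_0$ runs along $T_1$ and reaches $e_2$ at a point $\om_0$, where $t=\theta_2$ is a local coordinate vanishing at $\om_0$.

Let $\mathcal M$ be the field of meromorphic functions on $\HH$ that continue meromorphically along all but finitely many $\ell_j$. Its $S$-invariant elements continue along all of them. Take $y=e^{\ii a\om}G_1$, so that $Sy-y=b=-e^{\ii a\om}J_1$. By Lemma~\ref{merid}, $b$ continues along $\ell_j$ for every $j\ne0$. Lemma~\ref{ostro} gives
\[
\mathcal Lb(\om)=k(\om+2\pi)-k(\om),\qquad k\in\mathcal M .
\]
By descending induction from large $j$, the function $k$ continues along $\ell_j$ for all $j\ge1$. By ascending induction, it does so for all $j\le0$. Hence $\mathcal Lb$ is meromorphic at $\om_0$.

The coefficients of $\mathcal L$ are also meromorphic at $\om_0$. So, with $S$ now acting around $t=0$, all the functions $e^{\ii a\om}S^n(1-S)(1-cS)F_1$ lie in the finite-dimensional kernel of $\mathcal L$. Thus $e_2$ is finite.

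If $e_3$ is also finite, $J_1$ is a linear combination of the $S^jJ_1$ with $j\ge1$. So it continues meromorphically along $\ell_0$. Then $(1-cS)F_1$ is single-valued at $t=0$, and $e_2$ is regular.
\end{proof}

\subsection{Three right angles}
Here the monodromy has the companion form of a hypergeometric group~\cite{BH}, but with non-constant eigenvalues. We show by hand that its orbits are too large for a differential equation, in the spirit of Cassidy's density theorem~\cite{Ca}.

\begin{prop}\label{octant}
If all vertices are right and none is silent, then at least two are flat.
\end{prop}
\begin{proof}
Suppose that $e_2$ and $e_3$ are not flat. At a point of the negative axis, let $F$ and $F^\flat$ be the germs of $F_1$ with $\arg t=\pi$ and $\arg t=-\pi$. Let $M$ and $M'$ be the continuations along the loops that follow this axis and turn once around $\infty$ and $0$ respectively, decreasing $\arg t$. Both send $F$ to $F^\flat$. Both fix the function field $\mathcal F=\C(t,\sqrt{1+t^2})$ of the conic. By Lemma~\ref{right},
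\[
(M-N)(1-cM)F=0,\qquad(M'-N')(1-M')F=0,
\]
with $N,N'\in\mathcal F$ non-constant. Projectively $s_1s_2=s_3$, so this involution fixes $N$ and sends $N'$ to a constant multiple of $1/N'$. Hence $N\ne N'$.

If $F^\flat=\lambda F$ with $\lambda\in\mathcal F$, then $\lambda=N$ and $\lambda=N'$, as no vertex is silent. So $V=\mathcal FF+\mathcal FF^\flat$ has dimension two. Let $\mathsf P,\mathsf P'$ be the spectral projectors of $M,M'$ for the eigenvalues $N,N'$. Their images are spanned by $F-cF^\flat$ and $F-F^\flat$. Their kernels are spanned by $F^\flat-NF$ and $F^\flat-N'F$.

Since the logarithmic derivative of $F$ is D-algebraic, $D(F)=0$ for some non-zero homogeneous differential polynomial $D$ with constant coefficients. Let $Y$ be the set of $y\in V$ such that $D(gy)=0$ for all $g\in\langle M,M'\rangle$. It contains $F$. It contains no complex affine space of dimension larger than the order of $D$, because at a point where the Wronskian is non-zero such a space realizes all jets.

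For $y\in Y$, $g\in\langle M,M'\rangle$ and $n\in\Z$, we have
\[
D\bigl(g(1-\mathsf P)y+(cN)^ng\mathsf Py\bigr)=0 .
\]
The left-hand side is a polynomial in $n$ and $(cN)^n$. Evaluating at points where $|cN|\ne1$ shows that all its coefficients vanish. Hence $Y$ is stable under $A(\lambda)=1-\mathsf P+\lambda\mathsf P$ for all $\lambda\in\C N^{\Z}$. Likewise it is stable under $A'(\lambda)=1-\mathsf P'+\lambda\mathsf P'$ for all $\lambda\in\C N'^{\Z}$. In particular $Y$ contains $u=A(0)F\ne0$.

Suppose that $c\ne1$. The four eigenlines are distinct, so $A(0)A'(\lambda)u=(1-\xi+\lambda\xi)u$ with $\xi\in\mathcal F\setminus\{0,1\}$. Choose $n\in\{0,1\}$ such that $\zeta=\xi N'^n/(1-\xi)$ is not constant. Then $Y$ contains $(1-\xi)^m\prod_{j\le m}(1+\lambda_j\zeta)\,u$ for all $\lambda_j\in\C$. These elements form an affine space of dimension $m$, for any $m$. This is a contradiction.

Suppose that $c=1$. The two images coincide and are spanned by $w=\mathsf P'u\ne0$. On elements $u+\zeta w$, the maps $A(\lambda)$ and $A'(\lambda)$ act by $\zeta\mapsto\lambda\zeta$ and $\zeta\mapsto\lambda(1+\zeta)-1$. They generate all constant translations and the multiplication by $N$. So $Y\supset u+\C[N]w$, again a contradiction.
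\end{proof}

\section{Proofs of the main results}\label{s:end}

\subsection{The transcendental cases}
\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\phi$ be D-algebraic and $\{1,2\}\in\mathcal P$, so that $\alpha\notin\Z$. We must prove~\eqref{T} for an arbitrary third index. By Proposition~\ref{blow}, Section~\ref{s:DT} applies. By Corollary~\ref{loud} and Proposition~\ref{silent}, we may assume that no vertex is silent. Note that $e_3$ is not flat.
\begin{itemize}
\item If no vertex is irrational, $e_1$ and $e_2$ are flat by Proposition~\ref{octant}.
\item If exactly one is irrational, the other two are finite by Proposition~\ref{key}, hence flat by Lemma~\ref{right}. They must be $e_1$ and $e_2$.
\item If at least two are irrational, Proposition~\ref{key} shows that all vertices are finite, and then that all are regular. Proposition~\ref{allreg} applies.
\end{itemize}
In each case~\eqref{T} holds.
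\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Name the pair $\{1,2\}$, and choose a third index for which~\eqref{T} fails. If $\phi$ were D-algebraic, $e_3$ would be silent by Proposition~\ref{first}. This contradicts Proposition~\ref{silent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The pair $\{1,2\}$ is not terminal, since $r_{32}\ne0$. We have $\alpha=0$ exactly when $\sigma_0=\sigma_1$ in the first model, and when $2\sigma_1^2=\sigma_0^2+\sigma_2^2$ in the second. The angle $\beta$ is not constant on these hypersurfaces. An identity $2(\delta+\eps)=m\beta+n\pi$ would therefore force $(m,n)=(0,2)$, that is, $\alpha\equiv0$, which is false. By analyticity, Theorem~\ref{second} applies for almost all variances.
\end{proof}

\subsection{Expression of the Laplace transform}
\begin{proof}[Proof of Theorem~\ref{main}(2)]
If $\{i,j\}$ is terminal then $\alpha_{ik}=\alpha_{jk}=0$, so the pairs of $\mathcal P$ are disjoint. All entries of $R$ and $\Sigma$ between two of them vanish. Moreover $\tilde\mu_p=R_p(R^{-1}\mu)_p$.

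Let $p=\{i,j\}\in\mathcal P$. We claim that $\det R_p>0$. It is non-zero, since $R$ is block triangular and invertible. If it is negative, then $r_{ij},r_{ji}>0$. The process $Z^K$ is autonomous, and by stationarity $L^K_t/t\to-R_K^{-1}\mu_K$. Hence
\[
Z^j_t-r_{ji}Z^i_t=Z^j_0-r_{ji}Z_0^i+U_t+(\det R_p)L^j_t,
\]
where the law of $U$ depends only on $Z_0^K$, and $U_t/t\to(\det R_p)(R^{-1}\mu)_j>0$. If $Z_0^j$ is large, then with positive probability $Z^j$ never vanishes and tends to infinity. Since $\Pi$ has a positive density, this contradicts stationarity.

Thus $\det R_p>0$ and $R_p^{-1}\tilde\mu_p<0$, so each planar SRBM has a stationary law~\cite{HR}. Let $J$ be the complement of $K$. Theorems 1 and 2 of~\cite{DMW} state the following. Suppose that $R_{KJ}=0$, that $R_{JK}=2\Sigma_{JK}$, that the block $K$ is skew symmetric, and that the $(\Sigma_J,\tilde\mu,R_J)$-SRBM has a stationary law. Then $\Pi$ is the product of this law and of the product-form law of the block $K$. Here the SRBM on $J$ consists of independent planar ones, which gives~\eqref{product}. The case $K=\emptyset$ is immediate, and the case $J=\emptyset$ is~\cite{HW}. Finally, the classes~\eqref{hier} are closed under products and specialization.
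\end{proof}

\appendix
\section{Proof of Proposition~\ref{blow}}\label{app}

\subsection{A Harnack inequality}
\begin{lem}\label{enter}
For a driftless SRBM there is $\eta>0$ with the following property. For all $x$ and $r>0$, with probability at least $\eta$, the process started at $x$ reaches a point with all coordinates larger than $\eta r$, before time $r^2$ and before leaving the ball $B(x,r)$.
\end{lem}
\begin{proof}
By scaling, take $r=1$. Coordinates of $x$ larger than $2$ may be replaced by $2$, so $x$ ranges over a compact set. The event is open. For fixed $x$, its probability tends to $1$ as $\eta\to0$, by (P3). Conclude by (P1) and compactness.
\end{proof}

From such a point the process moves as a Brownian motion. It follows that the exit time of $(Z^1,Z^2,Z^3)$ from a fixed ball has exponential tails, uniformly in the starting point. By Girsanov's theorem this is uniform for bounded drifts. By (P2), the oscillations of $Z$ and $L$ up to that time have a uniform exponential moment.

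Let now $X$ be the driftless SRBM in $\RR_+^3$ with data $(\rho_{ij},r_{ij})_{i,j\le3}$. Call a bounded function $h$ \emph{harmonic} in a relatively open set if $h(X)$, stopped on leaving any compact subset, is a martingale.

\begin{lem}\label{harn}
There is $C$ such that $\sup_{|x|=s}h\le C\inf_{|x|=s}h$ whenever $h\ge0$ is harmonic in $\{s/2<|x|<2s\}$.
\end{lem}
\begin{proof}
We follow the classical proof of Carleson's estimate~\cite{CFMS}. Take $s=1$, write $\mathbf 1=(1,1,1)$, and let $o=\mathbf 1/\sqrt3$. In the open octant the usual Harnack inequality holds. Together with Lemma~\ref{enter}, it gives $c_0\in(0,1)$ such that
\begin{equation}\label{low}
g(x)\ge c_0\,g(x+r\mathbf 1)\quad\text{for all $g\ge0$ harmonic in $B(x,3r)$.}
\end{equation}
This yields $\inf_{|x|=1}h\ge h(o)/C$. Harnack chains also give $h(x+r\mathbf 1)\le Cr^{-\kappa}h(o)$ for some $\kappa$, for all small $r$ and all $x$ in the shell $2/3<|x|<3/2$.

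Let $d(x)=\min(|x|-2/3,\,3/2-|x|)$, and let $H$ be the supremum of $d^\kappa h$ on the shell. Apply~\eqref{low} with $r=\epsilon d(x)$ and $g=\sup_{B(x,3r)}h-h$. We obtain
\[
H\le(1-c_0)(1-3\epsilon)^{-\kappa}H+C\epsilon^{-\kappa}h(o).
\]
For $\epsilon$ small, this gives $H\le C'h(o)$.
\end{proof}

\subsection{A ratio limit theorem}
Let $g=(g_0,\dots,g_3)$ consist of non-negative continuous functions on $\RR_+^3$, supported in $B(0,s_0)$. Let $\tau$ be the exit time of $X$ from $B(0,\ell)$, with $\ell$ large, and set
\[
u_g(x)=\mathbb E_x\Bigl[\int_0^\tau g_0(X_t)\,dt+\sum_{i=1}^3\int_0^\tau g_i(X_t)\,dL^i_t\Bigr].
\]
This function is bounded, and harmonic in $\{s_0<|x|<\ell\}$. Fix $g^*=(g_0^*,0,0,0)\ne0$, supported in the open octant and in the unit ball, and take $s_0\ge1$. Then $u_{g^*}>0$ in $B(0,\ell)$.

Let $\underline m(s)$ and $\overline m(s)$ be the infimum and supremum of $u_g/u_{g^*}$ on $\{|x|=s\}$, for $s\ge2s_0$. By the strong Markov property, $\overline m(s)u_{g^*}-u_g$ and $u_g-\underline m(s)u_{g^*}$ are non-negative for $|x|\ge s$. So $\underline m$ is non-decreasing and $\overline m$ non-increasing. Lemma~\ref{harn} shows that $\overline m\le C^2\underline m$ at $2s_0$, and that $\overline m-\underline m$ contracts by a fixed factor from $s$ to $2s$ as long as $4s\le\ell$. Hence there are numbers $\lambda_\ell(g)\ge0$ and $\kappa'>0$ such that
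\begin{equation}\label{ratio}
u_g=\lambda_\ell(g)\bigl(1+O(\ell^{-\kappa'})\bigr)u_{g^*}\quad\text{on }\{|x|=\ell/2\},
\end{equation}
where the implied constant depends on $g$ only through $s_0$.

Return to the stationary process. Write points as $z=(x,y)\in\RR_+^3\times\RR_+^{d-3}$, and let $\chi(y)=\prod_jy_j^Me^{-y_j}$, with $M$ a large integer. Define
\[
m_r(g)=r^{-2}\int\chi(y)g_0(x/r)\,d\Pi+r^{-1}\sum_{i=1}^3\int\chi(y)g_i(x/r)\,d\nu_i .
\]
Harnack chains for the density of $\Pi$ give
\begin{equation}\label{lower}
m_r(g^*)\ge c_Mr^{\kappa_0}\qquad(r\le1),
\end{equation}
where $\kappa_0>0$ does not depend on $M$. We fix $M>2\kappa_0+4$.

\begin{lem}\label{limit}
The limit $\Lambda(g)=\lim_{r\to0}m_r(g)/m_r(g^*)$ exists, and equals $\lambda_\ell(g)(1+O(\ell^{-\kappa'}))$.
\end{lem}
\begin{proof}
Fix $\ell$. A \emph{visit} starts when $|x|$ comes down from $\ell r$ to $\ell r/2$, and ends when it returns to $\ell r$. By (P2), the mean number of visits per unit time is $O(r^{-2})$. The quantity $m_r(g)$ is the long-run mean of an additive functional which, after an initial period, grows only during visits. Let $U_g(z)$ be its mean increase during a visit started at $z$.

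Suppose that all $y_j\ge\sqrt r$. Rescale space by $r$ and time by $r^2$. With probability tending to $1$, the faces $y_j=0$ are not met during the visit. Until they are met, the first three coordinates form an SRBM with drift $O(r)$. By (P1) and Girsanov's theorem, the law of these coordinates and their local times during the visit is within $o(1)$, in total variation, of the driftless one. Since $\log\chi$ is concave, $\chi(y')/\chi(y)\le\exp(C|y'-y|/\sqrt r)$, and along the visit this ratio tends to $1$ in probability. The exponential moments noted above give uniform integrability. Thus, uniformly in such $z$,
\[
U_g(z)=\chi(y)\bigl(u_g(x/r)+o(1)\bigr).
\]
If some $y_j<\sqrt r$, the same moments give $U_g(z)=O(r^{M/2})$.

On $\{|x|=\ell/2\}$, the function $u_{g^*}$ is bounded below by a positive constant. Summing over visits and using~\eqref{ratio}, we get
\[
m_r(g)=\Bigl(\lambda_\ell(g)\bigl(1+O(\ell^{-\kappa'})\bigr)+o(1)\Bigr)m_r(g^*)+O(r^{M/2-2}).
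\]
The last term is negligible by~\eqref{lower}. Let $r\to0$, and then $\ell\to\infty$.
\end{proof}

\subsection{The limit measures}
The positive linear functional $\Lambda$ defines four Radon measures. By Lemma~\ref{limit}, on each ball they are comparable with the occupation measures of $dt$ and $dL^i$ for $X$, up to time $\tau$. So they are non-zero, and by (P3) they are carried by the open octant and the open faces.

We have $m_{rs}(g)=m_r(g^s)$, where $g^s=(s^{-2}g_0(\cdot/s),s^{-1}g_i(\cdot/s))$. Hence $m_{rs}(g^*)/m_r(g^*)$ converges for every $s>0$, and $m_r(g^*)$ is regularly varying~\cite{BGT}. Call its index $-a-1$. Potter's bounds, the finiteness of $\Pi$ and $\nu_i$, and~\eqref{lower} show that the mass given by $m_r/m_r(g^*)$ to $B(0,s)$ is at most $Cs^C$, for all $s\ge1$ and all small $r$. So the convergence extends to exponential test functions.

Let $\Phi$ and $\Phi_i$ be obtained from $\phi$ and $\phi_i$ by applying $(-\partial_j)^M$ and setting $\theta_j=1$, for each $j\ge4$. Locally uniformly for $\Re\theta_j>0$,
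\begin{equation}\label{conv}
\frac{\Phi(\theta/r)}{r^2m_r(g^*)}\to f_0(\theta),\qquad\frac{\Phi_i(\theta/r)}{r\,m_r(g^*)}\to f_i(\theta),
\end{equation}
and $f_1,f_2,f_3$ are homogeneous of degree $a$.

Differentiating~\eqref{bar} gives the stationarity relation for the test function $e^{-\theta\cdot x/r}\chi(y)$. The faces $y_j=0$ do not contribute. The terms involving $\mu$ or derivatives of $\chi$ are $O(\sqrt r)\,m_r(g^*)+O(r^{M/2-1})$, as one sees by splitting again at $\min y_j=\sqrt r$. The remaining terms give~\eqref{hom}.

Finally, let $\phi$ be D-algebraic. Differentiating its equations shows that all its partial derivatives lie in a finitely generated field over $\C$. So in each variable $\Phi$ satisfies a non-zero polynomial differential equation with constant coefficients. The property of satisfying such an equation, of given maximal order and degree, is preserved by rescaling the function and the variable. It is also preserved by locally uniform limits: normalize the coefficients and extract a convergent subsequence. By~\eqref{bar} and (P3), $\Phi_i=\lim_{\theta_i\to\infty}\theta_i\Phi/2$. So the property passes to $\Phi_i$, and by~\eqref{conv} to $F_i$. \qed

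\end{document}
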